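\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\sq}[1]{\langle #1^2\rangle}
\numberwithin{equation}{section}
\begin{document}

\title[Polarizations and moduli of sheaves on elliptic surfaces]
{Polarizations and the moduli of stable sheaves on elliptic surfaces}
\author{Claude}
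\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\pi:X\to C$ be a relatively minimal projective elliptic surface over
$\mathbb C$, with fibre class $f$. For an ample divisor $H$, we write
$M_H(r,c_1,\Delta)$ for the moduli space of slope stable torsion free sheaves
of rank $r$, first Chern class $c_1\in\NS(X)$ and discriminant
$\Delta=c_2-\frac{r-1}{2r}(c_1^2)$. Suppose that $r\ge2$ is prime to
$d:=(c_1,f)$, and that the integer $n$ defined by
$$
2n=2r\Delta-(r^2-1)\chi,\qquad \chi:=\chi(\cO_X),
$$
is non-negative. If $H$ is near enough to $f$, then $M_H(r,c_1,\Delta)$ is
irreducible and birational to $\Pic^0(Y)\times S^nY$ for a relative Picard
surface $Y$ of $X$. This is due to Friedman \cite{F} in rank two, to Yoshioka
\cite{Y1} when the fibres are irreducible, and to Bridgeland \cite{B} in
general. Nearness to $f$ is measured by
$$
\epsilon(H):=(H^2)/(H,f)^2 .
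$$
These papers require that no wall separates $H$ from $f$. In
\cite[Lem.~1.2]{Y1} this is ensured by a lower bound for $\epsilon(H)$ of
order $r^3\Delta$. The later refinements \cite{BH,Y2,Y3} use the same
polarizations for torsion free sheaves. For a fixed $H$, the conclusion holds
for $\Delta\gg0$ by the general theory of Qin \cite{Q}, Gieseker and Li
\cite{GL} and O'Grady \cite{O1}; see \cite[Thm.~4.C.7]{HL}, and
\cite{O1,L} for effective bounds on arbitrary surfaces. For surfaces of
Kodaira dimension at most $0$, the dependence on $H$ has been studied by other
methods \cite{W,BM,NY,N}.

In this note we treat surfaces of Kodaira dimension $1$, with arbitrary
singular and multiple fibres, and we find how far $H$ may be moved.
Let $s$ be the number of multiple fibres and write $K_X\equiv\kappa f$. We put
$$
(e,\chi^*):=
\begin{cases}
(p_g+s/2,\ \chi)&\text{if }\chi\ge2,\\
(p_g+s/2+2,\ 3)&\text{if }\chi\le1.
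\end{cases}
$$
Our main result (Theorem \ref{thm:main}) is that
\emph{$M_H(r,c_1,\Delta)$ is non-empty, irreducible and birational to
$\Pic^0(Y)\times S^nY$ as soon as one of the following holds:}
\begin{align}
\epsilon(H)&>\epsilon_r:=\max_{0<i<r}
\bigl\{(i^2+(r-i)^2)\chi+i(r-i)(2e+\kappa)\bigr\},\label{eq:A}\\
\Delta&>\frac{r^2-1}{6r}\,\frac{(K_X,H)^2}{(H^2)}+(2e+1)r.\label{eq:B}
\end{align}
The first condition does not involve $\Delta$, and the second applies to
every $H$. For $p_g>0$ we also show (Theorem \ref{thm:stable}) that
\emph{$M_H(r,c_1,\Delta)$ has an irreducible component birational to
$\Pic^0(Y)\times S^nY$ whenever}
\begin{equation}\label{eq:C}
2n+\epsilon(H)>(r^2-r+1)\chi^*.
\end{equation}
In particular, for $2n\ge(r^2-r+1)\chi^*$ this component exists for all
polarizations at once. No bound independent of $H$ can give irreducibility in
general.

In section 1, we study sheaves whose restriction to the generic fibre is
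stable over the function field of $C$. In section 2, we prove Theorem
\ref{thm:stable} by comparing the rank of Mukai's two-form \cite{Mk} on a
family of sheaves with its ranks on the factors of a filtration. Bounding the
size of a family by a two-form goes back to Mumford \cite{Mf}; compare
\cite{O2} for sheaves on K3 surfaces. In section 3, we prove Theorem
\ref{thm:main} by counting moduli of filtered sheaves, in the manner of
Dr\'ezet and Le Potier \cite{DL} and Walter \cite{W}.

In section 4, we show that the bounds are sharp. On surfaces over
$\mathbb P^1$ with a section, \eqref{eq:C} is in every rank the exact
condition for the general sheaf of a suitable class to remain stable, and
$\epsilon_r$ cannot be lowered if $r$ is $2$ or odd. The coefficient
$(r^2-1)/6r$ in \eqref{eq:B} cannot be lowered for any $r$. We do not claim
that the term $(2e+1)r$ is optimal, nor that the constants are optimal when
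$s>0$ or $\chi\le1$. We do not know whether Theorem \ref{thm:stable} extends
to $p_g=0$.

\vspace{1pc}

\noindent Notation.\newline
From now on $X$ has Kodaira dimension $1$, that is, $\kappa>0$. The genus of
$C$ is $g$ and its generic point is $\eta$. Polarizations are ample
$\mathbb Q$-divisors, and (semi-)stability means slope (semi-)stability.
We write $\hom$ and $\ext^i$ for dimensions. For a sheaf $E$ of positive rank,
$E_\eta$ is its restriction to the generic fibre, and
$$
\nu(E):=\frac{c_1(E)}{\rk E},\quad \phi(E):=(\nu(E),f),\quad
h(E):=\gcd(\rk E,(c_1(E),f)).
$$
We call $E$ \emph{$\eta$-stable} if it is torsion free and $E_\eta$ is stable
over the function field of $C$ (not necessarily over its algebraic closure).
We put $\langle E,F\rangle:=-\frac12(\chi(E,F)+\chi(F,E))$ and
$\sq{E}:=\langle E,E\rangle$. The class $(r,c_1,\Delta)$ is denoted by $v$,
so that $\sq{v}=2n-\chi$.

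\section{Sheaves on elliptic surfaces}
\subsection{Preliminaries}
Let $m_iF_i=\pi^{-1}(z_i)$, $1\le i\le s$, be the multiple fibres. There is a
line bundle $\lambda$ of degree $\chi\ge0$ on $C$ with
$$
K_X=\pi^*(K_C\otimes\lambda)\bigl(\textstyle\sum_i(m_i-1)F_i\bigr),\qquad
\pi_*K_X=K_C\otimes\lambda .
$$
We put $k:=2g-2+\chi+s\ge\kappa$ and $e_0:=p_g+s/2$. Since
$p_g\ge g-1+\chi$,
\begin{equation}\label{eq:k}
\chi+k\le 2e_0 .
\end{equation}
The line bundle $K_C\otimes\lambda(\sum z_i)$ has a non-zero section. This is
clear if $p_g>0$, and otherwise $g\le1$ and $k>0$. Hence there is an effective
divisor $\mathfrak d$ of degree $k$ on $C$ with
$K_X\subset\pi^*\cO_C(\mathfrak d)$.

For sheaves $E,F$ of positive ranks $r_E,r_F$, the Riemann-Roch theorem gives
\begin{equation}\label{eq:RR}
\begin{split}
\chi(E,F)&=-\langle E,F\rangle+\tfrac{\kappa}{2}r_Er_F(\phi(E)-\phi(F)),\\
2\langle E,F\rangle&=\tfrac{r_F}{r_E}\sq{E}+\tfrac{r_E}{r_F}\sq{F}
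-r_Er_F((\nu(E)-\nu(F))^2),\\
\sq{E}&=2r_E\Delta(E)-r_E^2\chi .
\end{split}
\end{equation}

Let $M(\Delta)$ be the moduli space of $\eta$-stable sheaves of class $v$. It
equals $M_H(r,c_1,\Delta)$ for $H$ near $f$. Take integers with
$rd'-r'd=1$ and $0<r'<r$, and let $Y=J^{d'}X$. A point $y$ on a smooth fibre
of $Y$ corresponds to a stable bundle $Q_y$ of rank $r'$ and degree $d'$ on a
fibre of $X$. We use the following known result.

\begin{thm}[{\cite[Sect.~1]{Y1}, \cite[Thm.~1.1 and Sect.~7]{B}}]\label{thm:known}
$M(\Delta)$ is a smooth irreducible projective variety of dimension
$\sq{v}+p_g+1$, birational to $\Pic^0(Y)\times S^nY$. There is a vector bundle
$E_0$ such that, for general $y_1,\dots,y_n\in Y$, the kernel of a surjection
$E_0\to\bigoplus_iQ_{y_i}$ belongs to $M(\Delta)$.
\end{thm}

The surface $Y$ is derived equivalent to $X$ \cite[Thm.~1.2]{B}, so it has
Kodaira dimension $1$. Thus $\operatorname{Hilb}^nY$ has nef canonical class,
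and $M(\Delta)$ is not uniruled.

By a \emph{generic sheaf} we mean the geometric generic member $E$ of a flat
family of sheaves on $X$ over an irreducible complex variety $S$. It is
defined over $\Bbbk:=\overline{\mathbb C(S)}$, and any filtration of it
spreads out over a variety generically finite over $S$. We omit $\Bbbk$ from
the notation; the lemmas of this section hold over $\Bbbk$ as well. The rank
of the Kodaira-Spencer map
$\operatorname{Der}_{\mathbb C}(\Bbbk)\to\Ext^1(E,E)$ is the number of moduli
of the family, and we denote it by $m(E)$.

\subsection{Sheaves which are stable on the generic fibre}
For an $\eta$-stable sheaf $E$ we put
$$
\cA:=\pi_*\cHom(E,E),\quad \cB:=\pi_*\cHom(E,E\otimes K_X),\quad
\cR:=\mathcal{E}xt^1_\pi(E,E).
$$
The sheaves $\cA$ and $\cB$ are locally free. By relative duality,
$\mathcal{E}xt^2_\pi(E,E)=0$ and $\cR$ modulo torsion is
$\cB^\vee\otimes K_C$. If $b$ is the length of the torsion of $\cR$, we get
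\begin{equation}\label{eq:leray}
\begin{gathered}
0\to H^1(\cA)\to\Ext^1(E,E)\to H^0(\cR)\to0,\\
h^0(\cR)=b+h^1(\cB),\qquad \sq{E}=b-\chi(\cA)-\chi(\cB).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:eta}
Let $E$ be $\eta$-stable and $h:=h(E)$.\newline
$(1)$ $\End(E_\eta)$ is a field of degree $h$ over the function field of $C$,
and $\hom(E,E)=1$.\newline
$(2)$ $\sq{E}\ge-h\chi$. In particular $\Delta(E)\ge0$.\newline
$(3)$ $\ext^2(E,E)\le\min\{1+kh,\ e_0h^2\}$, and $\ext^2(E,E)=p_g$ if $h=1$.
\end{lem}

\begin{proof}
(1) $\End(E_\eta)$ is a division algebra, hence a field by Tsen's theorem.
Over the algebraic closure, $E_\eta$ is therefore a direct sum of pairwise
non-isomorphic simple bundles of the same slope. A simple bundle on an
elliptic curve is stable, of coprime rank and degree \cite{A}. So there are $h$
summands. Thus $B:=\operatorname{Spec}\cA$ is an integral curve of degree $h$
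over $C$, and $h^0(\cA)=1$.

(2) The trace pairing $\cA\otimes\cB\to K_C\otimes\lambda$ is non-degenerate
at $\eta$. Hence $\cB\subset\cA^\vee\otimes K_C\otimes\lambda$ and
$\chi(\cA)+\chi(\cB)\le h\chi$. Now use \eqref{eq:leray}.

(3) We have $\ext^2(E,E)=h^0(\cB)\le h^0(\cA(\mathfrak d))\le1+kh$. If $h=1$,
then $\cB=\pi_*K_X$. Let $h\ge2$. If $g>0$, then $\cA(\mathfrak d)$ is a line
bundle of degree $kh>0$ on the irrational curve $B$, so it has at most $kh$
sections. If $g=0$, then $k\le2e_0-1$. In both cases
$\ext^2(E,E)\le2e_0h\le e_0h^2$.
\end{proof}

\subsection{Filtrations}
Let $E$ be torsion free. Refine the Harder-Narasimhan filtration of $E_\eta$
by the socle filtrations of its factors, then by the isotypic components of
the layers, and finally to a filtration with stable factors. Taking saturated
extensions to $X$, we get a filtration $0=F_0\subset\dots\subset F_l=E$,
which we call \emph{adapted}. The factors $E_a:=F_a/F_{a-1}$ are
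$\eta$-stable. Their invariants are denoted by $r_a,\nu_a,\phi_a,h_a$, and we
have $\phi_1\ge\dots\ge\phi_l$.

Collecting the factors with the same $\phi_a$, we obtain a coarser filtration.
We call its factors $G_1,G_2,\dots$ the \emph{blocks}, and put
$$
R_i:=\rk G_i,\quad N_i:=h(G_i),\quad
D_{ij}:=R_iR_j(\phi(G_i)-\phi(G_j))\quad(i<j).
$$
Then $N_i$ is the sum of the $h_a$ in the $i$-th block, and $D_{ij}$ is a
positive multiple of $N_iN_j$. If $E$ has class $v$ and is not $\eta$-stable,
there are at least two blocks, because $r$ is prime to $d$. In this case
\begin{equation}\label{eq:N}
\sum_iN_i^2-1\le\sum_{i<j}D_{ij}^2,
\end{equation}
and the term $-1$ may be omitted if all $N_i\ge2$.

\begin{lem}\label{lem:hodge}
Let $E$ be $H$-semi-stable. For any filtration of $E$ with torsion free
factors such that $\phi_1\ge\dots\ge\phi_l$,
$$
-\sum_{a<b}r_ar_b((\nu_a-\nu_b)^2)\ \ge\
\epsilon(H)\sum_{a<b}r_ar_b(\phi_a-\phi_b)^2 .
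$$
\end{lem}

\begin{proof}
We normalize $(H,f)=1$ and put $\xi_a:=\nu_a-\nu(E)$. The class
$\xi_a-(\xi_a,f)H$ is orthogonal to $f$, so the Hodge index theorem gives
$$
(\xi_a^2)\le2(\xi_a,f)(\xi_a,H)-\epsilon(H)(\xi_a,f)^2 .
$$
By partial summation and semi-stability,
$$
\sum_ar_a(\xi_a,f)(\xi_a,H)
=\sum_{a<l}(\phi_a-\phi_{a+1})\sum_{b\le a}r_b(\xi_b,H)\le0 .
$$
Thus $-\sum r_a(\xi_a^2)\ge\epsilon(H)\sum r_a(\xi_a,f)^2$. Multiplying by
$\rk E$ gives the assertion.
\end{proof}

\begin{lem}\label{lem:wall}
Let $E$ be $\eta$-stable but not $H$-stable. Then there are a polarization
$H'$ with $\epsilon(H')\ge\epsilon(H)$ and an exact sequence
$0\to E'\to E\to E''\to0$ such that $E'$ and $E''$ are non-zero torsion free
sheaves and $E'\oplus E''$ is $H'$-semi-stable.
\end{lem}

\begin{proof}
The saturated subsheaves $0\ne F\subsetneq E$ with $(\nu(F)-\nu(E),H)\ge0$
form a bounded family, and every saturated $0\ne F\subsetneq E$ has
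$\phi(F)<\phi(E)$. So there is a largest $x\ge0$ for which some such $F$
satisfies $(\nu(F)-\nu(E),H+xf)=0$. Take $H'=H+xf$ and $E'=F$.
\end{proof}

\section{Stability of a general element of $M(\Delta)$}
\subsection{The two-form}
In this section we assume $p_g>0$ and fix $0\ne\omega\in H^0(X,K_X)$.
For a generic sheaf $E$, pull back the pairing
$(u,u')\mapsto\int_X\omega\wedge\tr(u\circ u')$ on $\Ext^1(E,E)$ by the
Kodaira-Spencer map. This gives Mukai's form
$\Theta(E)\in\Omega^2_{\Bbbk/\mathbb C}$; see \cite[Ch.~10]{HL}. Let $t(E)$ be
its rank. We need three properties.
\begin{enumerate}
\item[(i)] $\Theta$ is additive in exact sequences. Indeed, up to a constant
factor it is obtained from $\operatorname{ch}_2$ of the family in Hodge
cohomology by integrating against $\omega$.
\item[(ii)] By Serre duality, $t(E)$ is at most the rank of
$\omega:\Ext^1(E,E)\to\Ext^1(E,E\otimes K_X)$, with equality if the
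Kodaira-Spencer map is surjective.
\item[(iii)] $\Theta(E)=0$ if $E$ is defined over a subfield of transcendence
degree at most $1$. By (i), $\Theta(E)=0$ also if $E$ is supported on a curve
defined over $\mathbb C$, since the class of $E$ is then a combination of
structure sheaves of components and points of that curve.
\end{enumerate}

\begin{lem}\label{lem:lower}
The generic member $E$ of $M(\Delta)$ satisfies $t(E)\ge2n$.
\end{lem}

\begin{proof}
On the family of kernels in Theorem \ref{thm:known}, the form is
$-\sum_i\Theta(Q_{y_i})$. Since $\omega$ does not vanish along a general
fibre, $\Theta(Q_y)$ has rank $2$ by (ii). So the two-form on $M(\Delta)$ has
rank at least $2n$ at some point, hence at the generic point.
\end{proof}

\begin{lem}\label{lem:upper}
If $E$ is an $\eta$-stable generic sheaf and $h=h(E)$, then
$$
t(E)\le\max\{\sq{E}+2,\ \sq{E}/h+\chi\}.
$$
\end{lem}

\begin{proof}
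We use induction on $\sq{E}$, which is at least $-h\chi$.

If $E$ is not locally free, there is a torsion free $E'\supset E$ such that
$A:=E'/E$ has length $1$. Then $\sq{{E'}}=\sq{E}-2\rk E$. If $E$ is locally
free but not semi-stable on some smooth fibre, there is a surjection from $E$
onto a stable bundle $A$ of slope less than $\phi(E)$ on that fibre. Its
kernel $E'$ has $\sq{{E'}}=\sq{E}+2\chi(E,A)$, and $\chi(E,A)$ is a negative
multiple of $h$. In both cases $\sq{{E'}}\le\sq{E}-2h$ and $\ext^1(A,A)=2$.
Hence $t(E)\le t(E')+2$, and the induction hypothesis applies. We may
therefore assume that $E$ is locally free and semi-stable on every smooth
fibre.

Suppose first that $H^1(\cB)\ne0$. Multiplication by $\omega$ sends $H^1(\cA)$
into $H^1(\cB)$. By (ii) and \eqref{eq:leray},
$$
t(E)\le b+2h^1(\cB)=\sq{E}+1-h^1(\cA)+h^0(\cB)+h^1(\cB).
$$
We view $\cB$ as a torsion free sheaf of rank $1$ on the integral curve
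$B=\operatorname{Spec}\cA$. In the multiplication
$H^0(\cB)\otimes\Hom(\cB,\omega_B)\to H^0(\omega_B)$ both factors are non-zero,
and there are no zero divisors. As in Clifford's theorem, it follows that
$h^0(\cB)+h^1(\cB)\le h^1(\cA)+1$. Thus $t(E)\le\sq{E}+2$.

Suppose next that $H^1(\cB)=0$. We shall show $\Theta(E)=0$, which suffices by
Lemma \ref{lem:eta} (2). Every section of $\cR$ is torsion, so
$\Ext^1(E,E)\to\Ext^1(E_\eta,E_\eta)$ is zero. Over the algebraic closure,
$E_\eta$ is a sum of $h$ distinct stable bundles, each determined by its
determinant. These determinants have zero derivative along the parameter space,
so they are constant. Hence $E_\eta\cong F_\eta$, where $F$ is a general closed
member of the family. Twisting $F$ by a line bundle from $C$ defined over
$\mathbb C$, we may assume $E\subset F$. The quotient $F/E$ is supported on
fibres, and $\Theta(E)=-\Theta(F/E)$.

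The part of $F/E$ on singular or multiple fibres contributes nothing, by (iii).
Let $f_z$ be a smooth fibre, $z\in C(\Bbbk)$. The cokernel $A$ of
$E_{|f_z}\to F_{|f_z}$ is semi-stable of slope $\phi(E)$, and it is zero only
if $E=F$ near $f_z$. The bundle $\ker(F\to A)$ contains $E$, and its
restriction to $f_z$ is semi-stable with the same stable factors as $F_{|f_z}$.
Repeating this step, we see that near $f_z$ the sheaf $F/E$ is an iterated
extension of stable factors of $F_{|f_z}$. These are defined over the algebraic
closure of $\mathbb C(z)$, so (iii) gives $\Theta(F/E)=0$.
\end{proof}

\subsection{Comparison of ranks}

\begin{thm}\label{thm:stable}
Assume that $p_g>0$ and $2n+\epsilon(H)>(r^2-r+1)\chi^*$. Then a general
element of $M(\Delta)$ is $H$-stable. In particular, $M_H(r,c_1,\Delta)$ has an
irreducible component birational to $\Pic^0(Y)\times S^nY$.
\end{thm}

\begin{proof}
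Suppose that the generic member $E$ is not $H$-stable. We apply Lemma
\ref{lem:wall} and take an adapted filtration of $E'\oplus E''$. It has at
least two blocks. Put $t_a:=t(E_a)$. By (i) and Lemma \ref{lem:lower},
$\sum t_a\ge2n$. Let $\chi':=\max\{\chi,2\}$. By Lemma \ref{lem:upper}, for
each $a$ there is $\rho_a\in\{r_a,r_a/h_a\}$ with
$$
\sq{E_a}/r_a\ge(t_a-\chi')/\rho_a .
$$
We put
$$
\rho:=\max_a\rho_a\le r-1,\qquad U:=r\sum_a\frac1{\rho_a}-1,\qquad
V:=\sum_{i<j}\frac{D_{ij}^2}{R_iR_j}.
$$
Note that $U\ge l^2-1\ge3$. By \eqref{eq:RR} and Lemma \ref{lem:hodge},
\begin{align*}
2n-\chi&=r\sum_a\frac{\sq{E_a}}{r_a}-\sum_{a<b}r_ar_b((\nu_a-\nu_b)^2)\\
&\ge\frac r\rho\,2n-\chi'(U+1)+V\epsilon(H).
\end{align*}
Since $\chi'(U+1)-\chi\le\chi^*U$, we obtain
\begin{equation}\label{eq:lin}
\frac{r-\rho}{\rho}\,2n+V\epsilon(H)\le\chi^*U .
\end{equation}

We compare $U$ with the two coefficients on the left. Besides a factor with
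$\rho_a=\rho$ there are at most $r-\rho$ factors. Hence
$$
U\le\frac r\rho+r(r-\rho)-1=\frac{r-\rho}\rho(1+r\rho)
\le(r^2-r+1)\frac{r-\rho}\rho .
$$
The $i$-th block has at most $N_i$ factors, and each of them satisfies
$1/\rho_a\le h_a/r_a=N_i/R_i$. By \eqref{eq:N} and $R_i+R_j\le r$,
\begin{align*}
U&\le\sum_iN_i^2-1+\sum_{i<j}\frac{N_i^2R_j^2+N_j^2R_i^2}{R_iR_j}\\
&\le\sum_{i<j}\frac{D_{ij}^2}{R_iR_j}(R_i^2+R_iR_j+R_j^2)\le(r^2-r+1)V .
\end{align*}
So \eqref{eq:lin} implies $2n+\epsilon(H)\le(r^2-r+1)\chi^*$, contrary to the
assumption. The last assertion follows because $H$-stability and
$\eta$-stability are open conditions on sheaves of class $v$.
\end{proof}

\section{Moduli spaces for arbitrary polarizations}
\subsection{Dimension of a family}
For a torsion free generic sheaf $E$, we define the \emph{excess}
$$
\exc(E):=m(E)-\hom(E,E)-\sq{E}-p_g .
$$
Here $m(E)-\hom(E,E)$ is the dimension of the family in the stack of sheaves.
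Obstructions lie in the trace free part of $\Ext^2(E,E)$
\cite[Sect.~4.5]{HL}, so every component of that stack through $E$ has
dimension at least $\sq{E}+p_g$. Thus $\exc(E)\ge0$ if $E$ is the generic
member of a component.

Fix an adapted filtration. For $a<b$, let $h_{ab}$ be the dimension of
$\Hom(E_{a,\eta},E_{b,\eta})$. It is $h_a$ if $E_{a,\eta}\cong E_{b,\eta}$, and
$0$ otherwise.

\begin{lem}\label{lem:dim}
$\displaystyle
\exc(E)\le\sum_a\ext^2(E_a,E_a)+\sum_{a<b}\bigl(\chi(E_a,E_b)+kh_{ab}\bigr)-p_g.$
\end{lem}

\begin{proof}
We use the groups $\Ext^i_\pm$ of a filtered sheaf
(\cite[Sect.~1]{DL}, \cite[Sect.~2.A]{HL}). The complex computing $\Ext_-$
consists of the maps preserving the filtration. The quotient complex computes
$\Ext_+$ and has graded pieces $R\Hom(E_a,E_b)$, $a<b$. Since the filtration
spreads out, the Kodaira-Spencer map factors through $\Ext^1_-(E,E)$. The exact
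sequence
$$
0\to\Hom_-\to\Hom\to\Hom_+\to\Ext^1_-\to\Ext^1
$$
for the pair $(E,E)$ therefore gives
\begin{align*}
m(E)-\hom(E,E)&\le\ext^1_--\hom_--\hom_+\\
&=\sq{E}+\sum_{a<b}\chi(E_a,E_b)+\ext^2_--\hom_+ .
\end{align*}
The second cohomology of the complex of maps which strictly lower the
filtration is Serre dual to $\Hom_+(E,E\otimes K_X)$. Hence
$$
\ext^2_-(E,E)\le\sum_a\ext^2(E_a,E_a)+\hom_+(E,E\otimes K_X).
$$
Let $\mathcal G$ be the zeroth cohomology sheaf of $R\cHom_+(E,E)$. It has a
filtration whose factors are subsheaves of the $\cHom(E_a,E_b)$, $a<b$. So it
is torsion free, and $\pi_*\mathcal G$ is locally free of rank at most
$\sum h_{ab}$. Therefore
$$
\hom_+(E,E\otimes K_X)=h^0(\mathcal G\otimes K_X)
\le h^0((\pi_*\mathcal G)(\mathfrak d))\le\hom_+(E,E)+k\sum_{a<b}h_{ab}.
$$
The three inequalities together prove the lemma.
\end{proof}

\subsection{Sheaves which are unstable on the generic fibre}

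\begin{prop}\label{prop:key}
Assume \eqref{eq:A} or \eqref{eq:B}. Let $E$ be an $H$-semi-stable generic
sheaf of class $v$ which is not $\eta$-stable. Then $\exc(E)<0$. If
$\chi\le1$, then moreover $\exc(E)<1-\hom(E,E)$.
\end{prop}

\begin{proof}
We write $\epsilon=\epsilon(H)$. Since $\cHom(E,E)$ is semi-stable of slope
$0$, the evaluation map
\begin{equation}\label{eq:ev}
\End(E)\otimes\cO_X\to\cHom(E,E)
\end{equation}
is injective.

\emph{The case \eqref{eq:A}.} If $E_a$ and $E_b$ lie in the same block, then
$((\nu_a-\nu_b)^2)\le0$ and $r_a/h_a=r_b/h_b$. By \eqref{eq:RR} and Lemma
\ref{lem:eta} (2),
$$
\chi(E_a,E_b)=-\langle E_a,E_b\rangle\le\tfrac12(h_a+h_b)\chi\le h_ah_b\chi .
$$
It follows that $\sq{G_i}\ge-N_i^2\chi$. By Lemma \ref{lem:eta} (3) and
\eqref{eq:k}, the terms in Lemma \ref{lem:dim} which involve only the $i$-th
block add up to at most $e_0N_i^2$, and to $p_g$ if $N_i=1$. By \eqref{eq:N}
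and the remark after it,
$$
\exc(E)\le e_0\sum_{i<j}D_{ij}^2+\sum_{i<j}\chi(G_i,G_j).
$$
We apply \eqref{eq:RR} and Lemma \ref{lem:hodge} to the blocks. Since
$N_i,N_j\le D_{ij}\le D_{ij}^2$, we get
\begin{align*}
\exc(E)&\le\sum_{i<j}\frac{D_{ij}^2}{2R_iR_j}
\bigl\{(R_i^2+R_j^2)\chi+R_iR_j(2e_0+\kappa)-\epsilon\bigr\}\\
&<-(e-e_0)\sum_{i<j}D_{ij}^2 .
\end{align*}
On the other hand, \eqref{eq:ev} and \eqref{eq:N} give
$$
\hom(E,E)\le\dim\End(E_\eta)\le\sum_iN_i^2+\sum_{i<j}D_{ij}
\le1+2\sum_{i<j}D_{ij}^2 .
$$
As $e\ge e_0$, and $e-e_0=2$ for $\chi\le1$, both assertions follow.

\emph{The case \eqref{eq:B}.} We put
\begin{gather*}
\beta:=\frac{(K_X,H)^2}{(H^2)}=\frac{\kappa^2}{\epsilon},\qquad
p_a:=\frac{r_a}r,\qquad p:=\max\{\tfrac12,p_1,\dots,p_l\},\\
\delta:=\frac\Delta r,\qquad\delta_a:=\frac{\Delta(E_a)}{r_a}\ge0,\qquad
Q:=-\sum_{a<b}p_ap_b((\nu_a-\nu_b)^2).
\end{gather*}
By \eqref{eq:RR}, we have $\delta=\sum p_a\delta_a+Q/2$ and
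$\sum_{a<b}\chi(E_a,E_b)=r^2T+\chi\sum_{a<b}r_ar_b$, where
$$
T:=-\frac Q2+\frac\kappa2\sum_{a<b}p_ap_b(\phi_a-\phi_b)
-\sum_ap_a(1-p_a)\delta_a .
$$
Let $w_a:=\sum_{b>a}p_b-\sum_{b<a}p_b$. The $w_a$ are the mean values of $1-2x$
on consecutive subintervals of $[0,1]$ of lengths $p_a$. Hence
$\sum p_aw_a^2=\tau:=\frac13(1-\sum p_a^3)$. By the Cauchy-Schwarz inequality
and Lemma \ref{lem:hodge},
$$
\sum_{a<b}p_ap_b(\phi_a-\phi_b)=\sum_ap_aw_a(\phi_a-\phi(E))
\le\sqrt{\tau Q/\epsilon}.
$$
Since $\sum p_a(1-p_a)\delta_a\ge(1-p)(\delta-Q/2)$, we find
$$
T\le-(1-p)\delta-\frac{pQ}2+\frac12\sqrt{\beta\tau Q}
\le-(1-p)\delta+\frac{\beta\tau}{8p}.
$$
We claim that $3\tau\le4p(1-p)(1-r^{-2})$. For $p=\frac12$ this follows from
$p_a\ge1/r$. For $p>\frac12$ we have $\sum p_a^3\ge p^3+(1-p)r^{-2}$, so it is
enough that $1+p+p^2-r^{-2}\le4p(1-r^{-2})$. This holds at $p=\frac12$ and at
$p=1$, hence in between by convexity. Thus, with $u:=r^2(1-p)$,
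$$
r^2T\le u\bigl(\tfrac16(1-r^{-2})\beta-\delta\bigr)<-(2e+1)u .
$$

We now estimate the remaining terms in Lemma \ref{lem:dim}. Distinguishing
$p=\frac12$ from $p>\frac12$, one sees that $\sum_{a<b}r_ar_b\le u$ and
$l\le2r(1-p)$. In particular $l\le rl/2\le u$. An isomorphism class of rank
$\rho$ which occurs $j$ times among the $E_{a,\eta}$ contributes at most
$\rho j(j+1)/2$ to $\sum h_a+\sum h_{ab}$, and $j\le l-1$. Hence
$\sum h_a+\sum h_{ab}\le rl/2\le u$. By Lemma \ref{lem:eta} (3) and
\eqref{eq:k},
$$
\exc(E)<-(2e+1)u+(\chi+k+1)u\le-2(e-e_0)u .
$$
It remains to check that $\hom(E,E)\le1+2u$. By \eqref{eq:ev},
$\hom(E,E)\le r^2$, which settles $p=\frac12$. Let $p>\frac12$. The generic
fibre of the factor $E_a$ of rank $pr$ then occurs only once. By the
construction of adapted filtrations, $\End(E)$ preserves $F_{a-1}$ and $F_a$,
and it acts on $E_a$ by scalars. So \eqref{eq:ev} gives
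$\hom(E,E)\le r^2-(pr)^2+1\le1+2u$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a relatively minimal elliptic surface of Kodaira dimension $1$.
Let $r\ge2$ be prime to $(c_1,f)$, and let $n\ge0$. If the ample divisor $H$
satisfies \eqref{eq:A} or \eqref{eq:B}, then $M_H(r,c_1,\Delta)$ is non-empty,
irreducible and birational to $\Pic^0(Y)\times S^nY$. More precisely, the
sheaves which are both $H$-stable and $\eta$-stable are dense in $M(\Delta)$
and in the stack of $H$-semi-stable sheaves of class $v$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, the generic member of every component of the
stack of $H$-semi-stable sheaves is $\eta$-stable. In view of Theorem
\ref{thm:known}, it remains to show that the generic member $E$ of $M(\Delta)$
is $H$-stable.

Let $\chi\ge2$. Then $p_g>0$ and $2e\ge\chi$. Taking $i=1$ in \eqref{eq:A}
gives $\epsilon(H)>(r^2-r+1)\chi$, while \eqref{eq:B} gives $2n>(r^2+1)\chi$.
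In either case Theorem \ref{thm:stable} applies.

Let $\chi\le1$, and suppose that $E$ is not $H$-stable. Take $H'$, $E'$, $E''$
as in Lemma \ref{lem:wall} and put $G:=E'\oplus E''$. The hypothesis on $H$
holds for $H'$ too. We spread out the exact sequence over a variety $S$
generically finite over $M(\Delta)$.

Suppose that $m(G)<\dim S$. Then $G$ is constant along a curve through a very
general point of $S$. By the Krull-Schmidt theorem, $E'$ and $E''$ are constant
on a dense subset of this curve. For a point $x$ of that subset, the universal
extension defines a non-constant rational map from the affine space
$\Ext^1(E''_x,E'_x)$ to $M(\Delta)$. We obtain a rational curve through a very
general point of $M(\Delta)$, which is impossible.

Hence $m(G)=\dim M(\Delta)=\sq{v}+p_g+1$, that is, $\exc(G)=1-\hom(G,G)$.
This contradicts Proposition \ref{prop:key} for $H'$.
\end{proof}

\section{Sharpness of the bounds}
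\subsection{Components consisting of extensions}
Families of extensions on elliptic surfaces appear already in \cite{OV}. We
use them in the following form.

\begin{lem}\label{lem:red}
Assume $p_g>0$. Let $E_1,\dots,E_l$, $l\ge2$, be $H_0$-stable and $\eta$-stable
vector bundles of the same $H_0$-slope, with $h_a=1$ and
$\phi_1>\dots>\phi_l$. Assume that $\bigoplus E_a$ has class $v$, that $H_0$
satisfies \eqref{eq:C}, and that
$$
\chi(E_{a+1},E_a)<0\quad(a<l),\qquad\sum_{a<b}\chi(E_a,E_b)\ge-(l-1)p_g .
$$
Then $M_H(r,c_1,\Delta)$ is reducible for $H=H_0-xf$, $0<x\ll1$.
\end{lem}

\begin{proof}
For $a<b$ we have $\Ext^2(E_b,E_a)=\Hom(E_a,E_b\otimes K_X)^\vee=0$. Hence there
are filtered bundles $E$ with factors $E_a$ such that no $F_{a+1}/F_{a-1}$
splits. The filtration is determined by $E$. When the $E_a$ vary, these bundles
form a stack of dimension
$$
\sum_a(\sq{E_a}+p_g)-\sum_{a<b}\chi(E_b,E_a)\ \ge\ \sq{v}+p_g .
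$$
A saturated $H_0$-stable subsheaf of $E$ of the same slope lies in some $F_a$
and maps isomorphically onto $E_a$. This forces $a=1$. By induction, the $F_a$
are the only saturated subsheaves of that slope. Since $\phi(F_a)>\phi(E)$ for
$0<a<l$ and walls are locally finite, $E$ is $H$-stable.

Thus the complement of $M(\Delta)$ in $M_H(r,c_1,\Delta)$ has dimension at
least $\dim M(\Delta)$. It cannot lie in the component given by Theorem
\ref{thm:stable}.
\end{proof}

\subsection{Surfaces with a section}
Let $X\to\mathbb P^1$ have a section $\sigma$, irreducible fibres and
$\chi\ge3$. Then $(\sigma^2)=-\chi$, $\kappa=\chi-2$ and $e=p_g=\chi-1$. The
divisor $H=\sigma+xf$ is ample exactly when $\epsilon(H)=2x-\chi$ exceeds
$\chi$.

\begin{prop}\label{prop:sharp1}
$(1)$ For every $r\ge2$ and $n\ge0$, there is a class $v$ with $d=1$ and the
following property. For an ample $H=\sigma+xf$, a general element of
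$M(\Delta)$ is $H$-stable if and only if \eqref{eq:C} holds.\newline
$(2)$ If $r=2$ or $r$ is odd, there is a class $v$ such that
$M_H(r,c_1,\Delta)$ is reducible for all $H=\sigma+xf$ with $\epsilon(H)$
slightly less than $\epsilon_r$.
\end{prop}

\begin{proof}
(1) Take $c_1=\sigma+(n-\binom r2\chi)f$, and choose $c_2$ so that the Euler
characteristic is $1$. The Riemann-Roch theorem shows that
$2r\Delta=2n+(r^2-1)\chi$. Every $E\in M(\Delta)$ has $\Hom(E,K_X)=0$, so it
has a non-zero section. Therefore $E$ can be $H$-stable only if
$$
2(c_1,H)=2n+\epsilon(H)-(r^2-r+1)\chi
$$
is positive. The converse is Theorem \ref{thm:stable}.

(2) The expression defining $\epsilon_r$ is an affine function of $i(r-i)$. So
its maximum is attained at a coprime pair $(r_1,r_2)$ with $r_1+r_2=r$. Choose
$d_1,d_2$ with $d_1r_2-d_2r_1=1$. Since $d_a$ is prime to $r_a$, there is a
class of rank $r_a$ with first Chern class in $d_a\sigma+\mathbb Zf$ and square
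$-\chi$. By Theorem \ref{thm:known} (trivially if $r_a=1$) it contains an
$\eta$-stable sheaf $E_a$, which is locally free by Lemma \ref{lem:eta} (2).

Twisting $E_1$ by $f$ changes $\chi(E_1,E_2)$ by $1$, so we may assume
$\chi(E_1,E_2)=-p_g$. Then $\chi(E_2,E_1)=-p_g-\kappa<0$ and
$2\langle E_1,E_2\rangle=2p_g+\kappa$. By \eqref{eq:RR}, the class
$D:=r_1r_2(\nu_1-\nu_2)$ satisfies $(D,f)=1$ and $(D^2)=-\epsilon_r$. Hence
$H_0:=D+\epsilon_rf$ is ample and orthogonal to $D$, and
$\epsilon(H_0)=\epsilon_r>(r^2-r+1)\chi$. By Theorem \ref{thm:stable}, the $E_a$
are $H_0$-stable. The class of $E_1\oplus E_2$ has coprime rank and fibre
degree, and $n=\chi-2$. Lemma \ref{lem:red} now applies.
\end{proof}

\subsection{Products of curves}

\begin{prop}\label{prop:sharp2}
For every $r\ge2$, there is an elliptic surface $X$ of Kodaira dimension $1$
which carries reducible moduli spaces $M_H(r,c_1,\Delta)$, with $r$ prime to
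$(c_1,f)$, such that $(K_X,H)^2/(H^2)$ is arbitrarily large and
$$
\Delta>\frac{r^2-1}{6r}\,\frac{(K_X,H)^2}{(H^2)} .
$$
\end{prop}

\begin{proof}
Let $A$ be an elliptic curve and $C\to A$ a double covering of genus $r+1$.
For $X=C\times A$ we have $\chi=0$, $\kappa=2r$ and $p_g=r+1$. Let
$\sigma=C\times\{0\}$, let $\Gamma$ be the graph of the covering, and put
$\gamma:=\Gamma-\sigma-2f$. Then $\gamma$ is orthogonal to $\sigma$ and $f$,
and $(\gamma^2)=-4$.

The Pell equation $(x-1)^2-2y^2=1$ has solutions with $x$ arbitrarily large,
and $x$ is always even. We put
$$
H_0:=x(\sigma+f)+y\gamma,\qquad\xi:=H_0-4f,\qquad\zeta:=\sigma-f .
$$
Then
\begin{gather*}
(H_0^2)=4x,\quad(H_0,f)=(\xi,f)=x,\quad(\xi,H_0)=(\zeta,H_0)=0,\\
(\xi^2)=-4x,\quad(\xi,\zeta)=-4,\quad(\zeta^2)=-2,\quad(\zeta,f)=1 .
\end{gather*}
The class $H_0$ is the pull-back of a rational class in the positive cone of
$A\times A$, so it is ample. We have $(K_X,H_0)^2/(H_0^2)=r^2x$.

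Let $E_1:=\cO_X(\zeta)$ and $E_a:=\cO_X(-(a-1)\xi)$ for $2\le a\le r$. Their
direct sum has $d=1-\binom r2x\equiv1\pmod r$, and
\begin{align*}
2r\Delta=-\sum_{a<b}((\nu_a-\nu_b)^2)&=\frac{r^2(r^2-1)}3x+(4r+2)(r-1),\\
\sum_{a<b}(\phi_a-\phi_b)&=\frac{r(r^2-1)}6x+r-1 .
\end{align*}
Consequently
$$
\sum_{a<b}\chi(E_a,E_b)=-r\Delta+r\sum_{a<b}(\phi_a-\phi_b)=-(r-1)p_g .
$$
Moreover $\chi(E_{a+1},E_a)<0$ by \eqref{eq:RR}, and \eqref{eq:C} holds for
large $x$. So Lemma \ref{lem:red} applies. Finally, the strict inequality
$\Delta>\frac{r^2-1}{6r}(K_X,H_0)^2/(H_0^2)$ persists for $H$ near $H_0$.
\end{proof}

\end{document}
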